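\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[The Dolgachev--Kond\=o surface]
{The Dolgachev--Kond\=o surface without the Leech lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Dolgachev and Kond\=o on the
supersingular K3 surface of Artin invariant 1 in characteristic 2.
Uniqueness follows from one identity between divisors, and the
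automorphism group from an inequality for weights on the 21 points of
$\bbP^2(\bbF_4)$. No use is made of the Leech lattice, of a Torelli
theorem or of a computer. The original description of the automorphism
group needs a correction: we prove the corrected statement and disprove
the original one.
\end{abstract}
\maketitle

\section{Introduction}
We work over an algebraically closed field $k$ of characteristic 2. Put
$\calP=\bbP^2(\bbF_4)$ and let $\hat G$ be the symmetry group of the
incidence graph of the 21 points and 21 lines of this plane. The group
$\PGL(3,\bbF_4)$ and the Hermitian polarity generate a subgroup
$G=\PGL(3,\bbF_4)\cdot 2$ of index 2 in $\hat G$. The other coset contains
the involution $\iota$ given by the conjugation of $\bbF_4$. The simple
group $M_{21}=\PSL(3,\bbF_4)$ is normal of index 12 in $\hat G$.

Our subject is the following theorem of Dolgachev and Kond\=o \cite{DK},
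stated with the two corrections explained in \ref{corr}.

\subsection{Main Theorem}\label{main} {\it For a $K3$ surface $X$ over $k$
the conditions below are equivalent, and they hold for exactly one $X$ up
to isomorphism.
\begin{itemize}
\item[(i)] $\Pic(X)\cong U\perp D_{20}$.
\item[(ii)] Some quasi-elliptic fibration on $X$ has a section and a fibre
of type $\tilde D_{20}$.
\item[(iii)] Some quasi-elliptic fibration on $X$ has Weierstrass equation
\[y^2=x^3+t^2x+t^{11}.\]
\item[(iv)] Some quasi-elliptic fibration on $X$ has five fibres of type
$\tilde D_4$ and group of sections $(\bbZ/2)^4$.
\item[(v)] There are two sets $\calA,\calB$, each of $21$ disjoint
$(-2)$-curves on $X$, such that every member of either set meets exactly
five members of the other, with multiplicity $1$.
\item[(vi)] $X$ is birational to the double plane $z^2=f_6$, where
\[f_6=x_0x_1x_2(x_0^3+x_1^3+x_2^3).\]
\item[(vii)] $X$ is the minimal resolution of the quartic $x_3^4=f_4$,
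whose singularities are seven points of type $A_3$. Here
\[f_4=x_0^4+x_1^4+x_2^4+x_0^2x_1^2+x_0^2x_2^2+x_1^2x_2^2
+x_0x_1x_2(x_0+x_1+x_2).\]
\item[(viii)] $X$ is isomorphic to the surface
$\sum x_iy_i^2=\sum x_i^2y_i=0$ in $\bbP^2\times\bbP^2$.
\end{itemize}
The group $\Aut(X)$ is generated by $G=\PGL(3,\bbF_4)\cdot2$ and $168$
involutions. More precisely, the isometries of $\Pic(X)$ preserving the
ample cone form a group $N\rtimes\hat G$, where $N$ is an infinite group
generated by $168$ reflections, and
\begin{equation}\label{aut}
\Aut(X)=\{n\gamma\in N\rtimes\hat G:\ \det n=1\iff\gamma\in G\}.
\end{equation}
Thus $\{n\in N:\det n=1\}$ is an infinite normal subgroup of $\Aut(X)$
with quotient $\hat G$.}

\subsection{Two corrections}\label{corr}
The preprint of \cite{DK} has $y^2=x^3+t^{11}$ in (iii). That surface is
rational, since its equation at infinity is $y^2=x^3+s$. The equation
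above is the one in the published version.

The preprint also asserts that $\Aut(X)$ has a normal subgroup generated
by 168 involutions, which act as the 168 reflections, with quotient
$\PGL(3,\bbF_4)\cdot2$. This is false as it stands. The reflections are
not induced by automorphisms (Lemma \ref{refl}); each must first be
composed with an element of $\hat G\setminus G$. No other choice of
involutions helps, because $\Aut(X)$ has no quotient of the form
$\PGL(3,\bbF_4)\cdot2$ (Proposition \ref{noquot}). Formula \eqref{aut},
which determines the group completely, takes the place of that assertion.

\subsection{Earlier work}
The proof in \cite{DK} takes from Rudakov and Shafarevich \cite{RS} both
the uniqueness of $X$ and the faithfulness of $\Aut(X)$ on $\Pic(X)$. It
takes from Borcherds \cite{Bo} a chamber with $42+168$ walls, which rests
on Conway's theorem on $II_{1,25}$ \cite{Co}, and so on the covering
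radius of the Leech lattice. The same chamber can be found by running
Vinberg's algorithm; see \cite[\S5.1]{So} for a recent account of both
methods. Its description by points, lines and hyperovals appears in
\cite{DK} and, following Allcock, in \cite{Be}. The surface has also been
studied through binary codes \cite{Sh}, generalized Kummer surfaces
\cite{KK} and genus one fibrations \cite{ES}.

We use none of these results. We start from the model (viii), which is due
to Mukai, and borrow the classes $l$, $h$, $r_O$ from \cite{DK}. The new
steps are Propositions \ref{unique} and \ref{key}. Examining the vertices
of a chamber and minimizing degrees by reflections are standard devices,
for which see \cite{Vi} and \cite{Ko}.

\section{K3 surfaces in characteristic 2}

\subsection{Known facts}\label{known}
Root lattices are taken negative definite. We use the following general
facts about a K3 surface $X$ (see \cite{Hu} and \cite[Chapter V]{CD}).
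\begin{itemize}
\item[(a)] $\Pic(X)$ is an even lattice of signature $(1,\rho-1)$ with
$\rho\le22$. Birational maps between K3 surfaces are isomorphisms.
\item[(b)] A nef class $D$ with $D^2>0$ has $h^0(D)=2+D^2/2$. A primitive
nef class of square 0 is the fibre class of a genus one fibration.
\item[(c)] The ample cone is a chamber for the reflections in
$(-2)$-vectors, and its walls correspond to the $(-2)$-curves. So if two K3
surfaces have isometric Picard lattices, some isometry matches their ample
cones, and any such isometry matches their $(-2)$-curves.
\item[(d)] For a genus one fibration with a section, the group of sections
is $\Pic(X)/T$. Here $T$ is spanned by the zero section and the fibre
components; it is the orthogonal sum of $U$ and the root lattices of the
reducible fibres.
\end{itemize}
We also use that every unimodular lattice of signature $(1,21)$ is odd and
isomorphic to $I_{1,21}$ \cite[Chapter V]{Se}.

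\subsection{Lemma}\label{lattice} {\it Let $S$ be an even lattice
containing $T=U\perp D_4^5$ or $T=U\perp D_{20}$ with finite index. Then
$|\det S|\ge4$, and equality implies $S\cong U\perp D_{20}$.}

\begin{proof}
The number $|\det S|$ is a power of 4, and it is not 1 because $S$ is
even. Suppose that it is 4, and take $r\in S^*\setminus S$. Since $r\in
T^*$, we have $2r\in S$ and $r^2\in\bbZ$. So $S+\bbZ r$ is unimodular, and
$S$ is the lattice of all vectors of even square in $I_{1,21}$. This
applies in particular to $U\perp D_{20}$ itself.
\end{proof}

\subsection{The Weierstrass equation}\label{weier}
The affine surface $y^2=x^3+t^2x+t^{11}$ is singular only at the origin,
and the chart $y^2=x^3+s^6x+s$ at infinity is smooth. The substitution
$x\mapsto x+t+t^5+t^7+t^8$, $y\mapsto y+t^9$ gives
\[y^2=x^3+(t+\cdots)x^2+(t^{10}+\cdots)x+(t^{19}+\cdots),\]
where the dots are terms of higher order in $t$. The blow-ups of Tate's
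algorithm \cite{Ta}, which do not need a smooth generic fibre, show that
the origin is a rational double point and that the fibre has type
$I_{16}^*=\tilde D_{20}$. A Weierstrass model over $\bbP^1$ with
coefficient forms of degrees 8 and 12 and only rational double points
resolves to a K3 surface. So there is a K3 surface satisfying (iii), and
(iii) implies (ii).

\section{Explicit constructions}

For a vector $x=(x_0,x_1,x_2)$ we write $x^{(n)}=(x_0^n,x_1^n,x_2^n)$, and
$\times$ denotes the vector product.

\subsection{Mukai's model}\label{mukai}
Let $X_0$ be the surface in (viii). The rows of its Jacobian matrix are
$(y^{(2)},0)$ and $(0,x^{(2)})$. So $X_0$ is a smooth complete
intersection of bidegrees $(1,2)$ and $(2,1)$, hence a K3 surface.

The equations say that $y^{(2)}$ is orthogonal to $x$ and to $x^{(4)}$.
Therefore the fibre of the first projection $\pi$ over $x\notin\calP$ is
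the single point given by $y^{(2)}=x\times x^{(4)}$, and the fibre over
$p\in\calP$ is a line $E_p$. In the same way the second projection
contracts exactly 21 lines. These are mapped isomorphically by $\pi$ onto
the 21 lines $L$ defined over $\bbF_4$, and we call them $C_L$. The curves
$E_p$ and $C_L$ meet if and only if $p\in L$, and then transversally. Thus
$X_0$ satisfies (v).

A matrix $g\in\GL(3,\bbF_4)$ acts on $X_0$ by
$(x,y)\mapsto(gx,{}^t\bar g^{-1}y)$. The {\it switch}
$(x,y)\mapsto(y,x)$ permutes the 42 curves as the Hermitian polarity does.
In this way $G$ is a subgroup of $\Aut(X_0)$.

\subsection{The double plane model}\label{double}
In the chart $x=(1,s,t)$, the function field of $X_0$ is generated over
$k(s,t)$ by $y_1/y_2$, whose square is $(t+t^4)/(s+s^4)$. Another
generator is $z=(s+s^4)y_1/y_2+s^2t^2$, and
\[z^2=st+s^4t+st^4=f_6(1,s,t).\]
So $\pi$ is purely inseparable of degree 2, and $X_0$ satisfies (vi).

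\subsection{Proposition}\label{unique} {\it Let $X,\calA,\calB$ be as in
{\rm(v)}. Some isomorphism $X\to X_0$ carries $\calA$ to the set of curves
$E_p$ and $\calB$ to the set of curves $C_L$.}

\begin{proof}
Write $\calA=\{E_p\}$ and $\calB=\{C_L\}$ with abstract indices, and let
$p\in L$ mean that $E_p$ meets $C_L$. Put
\[H_L=2C_L+\sum_{p\in L}E_p,\qquad H'_p=2E_p+\sum_{L\ni p}C_L.\]
Each $H_L$ is orthogonal to $\calA$, and $H_L\cdot C_L=1$, $H_L^2=2$.
Since $\rho\le22$, all the $H_L$ have the same class $l$. For $L\ne L'$ we
get $\#(L\cap L')=H_L\cdot C_{L'}=1$. By symmetry all the $H'_p$ have the
same class $l'$, and two indices $p,q$ lie on exactly one $L$. So the
indices form a projective plane of order 4.

The divisors $H_L$ of three non-concurrent lines have no common point.
Hence $|l|$ defines a morphism $x:X\to\bbP^2$ of degree 2. It contracts
each $E_p$, and maps $C_L$ isomorphically onto the line whose pull-back is
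$H_L$. Two curves $E_p,E_q$ meet some $C_L$ in different points, so their
images differ. We have thus embedded our plane as a subplane of
$\bbP^2(k)$. Choose coordinates in which it contains the standard frame.
It is then the plane over a subfield of $k$, that is, $\calP$.

Let $p_0,p_1,p_2$ be the coordinate points. The $i$-th entry of $x\times
x^{(4)}$ is the product of the equations of the five $\bbF_4$-lines
through $p_i$. Its divisor on $X$ is
\begin{equation}\label{identity}
\sum_{L\ni p_i}H_L=2H'_{p_i}+\sum_{q\in\calP}E_q .
\end{equation}
So $x\times x^{(4)}=e\,y^{(2)}$, where $e$ is a section with divisor $\sum
E_q$ and $y_i\in H^0(X,l')$ has divisor $H'_{p_i}$. The $y_i$ have no
common zero. Scalar multiplication by $x$ and by $x^{(4)}$ gives
$\sum x_iy_i^2=0$ and $(\sum x_i^2y_i)^2=0$. Thus $(x,y)$ maps $X$ to
$X_0$. Both surfaces have degree 2 over the $x$-plane, so this map is
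birational, hence an isomorphism. The two projections contract $\calA$ and
$\calB$ respectively.
\end{proof}

On $X_0$ the classes $l,l'$ are the pull-backs of a line under the two
projections.

\subsection{The fibration with five reducible fibres}\label{five}
Fix $p\in\calP$. The class $l-E_p$ on $X_0$ contains the five disjoint
divisors $H_L-E_p$, $L\ni p$, of type $\tilde D_4$, and has degree 1 on
the other 16 curves $C_L$. So it defines a genus one fibration with at
least 16 sections. The fibration is quasi-elliptic, because $\pi$ maps a
general fibre bijectively onto a line. If $n$ is the number of sections,
then $|\det\Pic(X_0)|=4^5/n^2$ by \ref{known}(d), and Lemma \ref{lattice}
forces $n=16$. The group of sections lies in $T^*/T\cong(\bbZ/2)^{10}$, so
it is $(\bbZ/2)^4$. We conclude that $X_0$ satisfies (iv) and (i), and
that the 42 curves generate $\Pic(X_0)$.

\subsection{The quartic model}\label{quartic}
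Put $u=x\times x^{(2)}$, $P=x_0x_1x_2$ and $\Sigma=u_0+u_1+u_2$.
Expansion gives
\[u_0u_1u_2=P^2\Sigma,\qquad u_0u_1+u_0u_2+u_1u_2=P^2+P\Sigma+f_6 .\]
On the double plane we therefore have
\[f_4(u)=\Sigma^4+P^4+f_6^2=(\Sigma+P+z)^4,\]
so $(u,\Sigma+P+z)$ is a rational map from $X_0$ to the quartic. Since
$u\times u^{(2)}=\det(x,x^{(2)},x^{(4)})\,x^{(2)}$, the second iterate of
$x\mapsto u$ is the Frobenius map of $\bbP^2$. Hence $x\mapsto u$ has
degree 2. Thus $X_0$ and the quartic both have degree 4 over the
$u$-plane, and our map is birational.

The gradient of $f_4$ is $x\times x^{(2)}$, which vanishes at the seven
points of $\bbP^2(\bbF_2)$. In a chart $x_i=1$ the mixed second derivative
of $f_4$ is 1. So the quartic has seven singular points, each with formal
equation $\zeta^4=\xi\eta$, and $X_0$ satisfies (vii).

\section{Hyperovals}

In this section and the next, $X=X_0$ and $S=\Pic(X)$. Points and lines
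are those of $\bbP^2(\bbF_4)$.

\subsection{Weights}\label{weights}
The class $h=l+l'$ is ample and has degree 1 on the 42 curves. The classes
$l,E_p$ form an orthogonal basis of $S\otimes\bbR$. For a vector $v$ put
$d=v\cdot l$ and $m_p=v\cdot E_p$. We call $m(Z)=\sum_{p\in Z}m_p$ the
{\it weight} of a set $Z\subset\calP$. From $l=[H_L]$ and \eqref{identity}
we get
\begin{equation}\label{coord}
2v^2=d^2-\sum m_p^2,\quad 2v\cdot C_L=d-m(L),\quad
2v\cdot l'=5d-m(\calP).
\end{equation}

\subsection{The $42+168$ vectors}\label{vectors}
A {\it hyperoval} is a set $O$ of six points, no three of them collinear.
Each of the five lines through a point of $O$ contains a second point of
$O$. So a line either misses $O$ or is one of its 15 {\it secants}, and a
point outside $O$ lies on three secants, which divide $O$ into pairs. The
standard frame lies in just one hyperoval $O_0$, obtained by adding
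$(1,\omega,\omega^2)$ and $(1,\omega^2,\omega)$, where
$\omega\in\bbF_4\setminus\bbF_2$. Hence distinct hyperovals share at most
three points, $\PGL(3,\bbF_4)$ is transitive on hyperovals, and their
number is $60480/360=168$.

Put $r_O=l-\frac12\sum_{p\in O}E_p$. Then
\[r_O\cdot r_{O'}=2-\tfrac12\#(O\cap O'),\quad r_O^2=-1,\quad
r_O\cdot h=4,\quad 2v\cdot r_O=2d-m(O).\]
The vector $r_O$ has product 1 with the six $E_p$ for $p\in O$ and the six
$C_L$ for $L\cap O=\emptyset$, and product 0 with the other 30 curves. So
$r_O\in S^*$. The image of $r_O$ under an element of $\hat G$ has $d=2$,
six weights 1, all other weights 0, and $m(L)\le2$ for all $L$. Thus $\hat
G$ permutes the $r_O$.

Let $\calD\subset S\otimes\bbR$ be the $\hat G$-invariant cone of vectors
having non-negative product with all $E_p$, $C_L$ and $r_O$. It is given
by
\[m_p\ge0,\qquad m(L)\le d,\qquad m(O)\le2d .\]
A non-zero $v\in\calD$ has $v\cdot l>0$, and by symmetry $v\cdot l'>0$. We
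want to show that $v^2\ge0$. This will be reduced to the next lemma, whose
case $a=b$ is essentially the inequality of Marcus and Ree \cite{MR}.

\subsection{Lemma}\label{matrix} {\it Let $(m_{ij})$ be a non-negative
real $4\times4$ matrix with row sums at most $a$ and column sums at most
$b$. If $\sum_im_{i\sigma(i)}\le a+b$ for every permutation $\sigma$, then
$\sum m_{ij}^2\le2ab$.}

\begin{proof}
Choose four fibres in each ruling $|f|,|f'|$ of $\bbP^1\times\bbP^1$, and
let $V$ be the blow-up of their 16 intersection points. It contains 24
curves with classes $e_{ij}$, $f-\sum_je_{ij}$ and $f'-\sum_ie_{ij}$. By
hypothesis $\xi=bf+af'-\sum m_{ij}e_{ij}$ is non-negative on these curves
and on the classes $c_\sigma=f+f'-\sum_ie_{i\sigma(i)}$. We show that
$\xi$ is nef, which gives $2ab-\sum m_{ij}^2=\xi^2\ge0$.

Let $\zeta=\beta f+\alpha f'-\sum\mu_{ij}e_{ij}$ span an extremal ray of
the closed cone of curves which contains none of the 24 curves. Then
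$\zeta$ is non-negative on each of them. So $(\mu_{ij})$ is non-negative,
with row sums at most $\alpha$ and column sums at most $\beta$, and
\[-K_V\cdot\zeta=2\alpha+2\beta-\sum\mu_{ij}\ge2|\alpha-\beta| .\]
On a smooth projective surface of Picard number at least 3, every
$K$-negative extremal ray is spanned by a $(-1)$-curve
\cite[Theorems 1.24, 1.28]{KM}. So either $-K_V\cdot\zeta\le0$, or we may
take $\zeta$ integral with $-K_V\cdot\zeta=1$. In both cases
$\alpha=\beta$. We can then increase entries of $(\mu_{ij})$ until all row
and column sums equal $\alpha$. By Birkhoff's theorem \cite[\S8.7]{HJ} the
result is a non-negative combination of permutation matrices. Hence
$\zeta$ is a non-negative combination of the $c_\sigma$ and the $e_{ij}$,
and $\xi\cdot\zeta\ge0$.
\end{proof}

\subsection{Proposition}\label{key} {\it Every $v\in\calD$ satisfies
$v^2\ge0$.}

\begin{proof}
The slice $d=1$ of $\calD$ is a compact polytope, and $\sum m_p^2$ is a
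convex function on it. So if the statement fails, there is a vertex $v$
with $\sum m_p^2>1$. Call a vector $E_p$, $C_L$ or $r_O$, and also the
corresponding point, line or hyperoval, {\it tight} if it is orthogonal to
$v$. The tight vectors span $v^\perp$, which has signature $(1,20)$. We
get a contradiction by showing that each connected component of their
intersection graph spans a negative semi-definite space. Note that we may
replace $v$ by its image under the switch, rescaled to $d=1$.

\smallskip
{\it Step 1: the tight curves.} We claim that
\begin{equation}\label{two}
m_p+m_q<1\qquad\text{for all }p\ne q.
\end{equation}
Otherwise $a=m_q$ and $b=m_p$ have sum 1, and the other points of the line
$pq$ have weight 0. Identify the complement of this line with $\bbF_4^2$,
so that the rows and the columns are the lines through $p$ and through
$q$. Rows have weight at most $a$, and columns at most $b$. The 24
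permutations of $\bbF_4$ are $s\mapsto\lambda s+\mu$ and $s\mapsto\lambda
s^2+\mu$ with $\lambda\ne0$. A graph of the first kind lies on a line, and
a graph of the second kind forms a hyperoval with $p$ and $q$. So each
graph has weight at most $1=a+b$. Lemma \ref{matrix} gives $\sum m_p^2\le
a^2+b^2+2ab=1$, a contradiction.

By \eqref{two} a tight line contains at most two tight points. By the
switch, a tight point lies on at most two tight lines. So the tight curves
form disjoint chains and cycles, and these are negative semi-definite.

\smallskip
{\it Step 2: hyperovals not joined to curves.} If $m(\calP)\le3$ and $O\ne
O'$ are tight, then $4\le3+m(O\cap O')$. In view of \eqref{two},
\begin{equation}\label{three}
m(O\cap O')\ge1\quad\text{and}\quad\#(O\cap O')=3.
\end{equation}
Suppose that all tight $r_O$ are orthogonal to all tight curves. Using the
switch we arrange $v\cdot l\le v\cdot l'$, that is, $m(\calP)\le3$. The
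tight $r_O$ then have mutual products $\frac12$, so they define distinct
non-zero elements of the group $S^*/S$ of order 4. There are thus at most
three of them. Up to scale they form a diagram $A_1$, $A_2$ or $\tilde
A_2$, and we are done.

\smallskip
{\it Step 3: a hyperoval joined to a curve.} In the remaining case, using
the switch, we have a tight hyperoval $O$ containing a tight point. Name
its points $0,1,\dots,5$ so that $m_0=0$, and write $ij$ for the secants.
Adding the inequalities $m(ij)\le1$ for the ten secants which miss 0, we
get $8+2(m(\calP)-2)\le10$. So $m(\calP)\le3$, and equality forces these
ten lines to be tight. If $q\notin O$ lies on $0i$, the two other secants
through $q$ give $(2-m_i)+2m_q\le2$, that is,
\begin{equation}\label{half}
m_q\le m_i/2 .
\end{equation}

(a) {\it The only tight point of $O$ is $0$.} Otherwise four points have
total weight 2, against \eqref{two}.

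(b) {\it At most one line through $0$ is tight.} If $0i$ and $0j$ were,
then $m(\calP)\ge2+(1-m_i)+(1-m_j)>3$.

(c) {\it No line $L$ missing $O$ is tight.} Otherwise $m(\calP)=3$, all
the weight lies on $O\cup L$, and the ten secants are tight. So equality
holds in \eqref{half} for $q=L\cap0i$. The four lines $ij$ with $j\ne0,i$
give $4=4m_i+(2-m_i)+(1-m_i/2)$. Hence $m_i=2/5$, the points of $L$ have
weight $1/5$, and $\sum m_p^2=1$.

Thus $r_O$ is joined to just one tight curve, namely $E_0$, and this curve
is the end of a chain. If $O$ is the only tight hyperoval, its component
is a Dynkin diagram $B_n$, and we are done.

\smallskip
{\it Step 4: a second hyperoval.} Let $O'\ne O$ be tight. By \eqref{two}
and \eqref{three}, $0\notin O'$, and we may assume $O\cap O'=\{1,2,3\}$.
The other points $q_1,q_2,q_3$ of $O'$ avoid the {\it sides} $12,13,23$,
and each line joining $\{1,2,3\}$ to $\{0,4,5\}$ contains one of them.
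After exchanging the names 4 and 5 if necessary,
\[q_1=01\cap24\cap35,\quad q_2=02\cap34\cap15,\quad
q_3=03\cap14\cap25 .\]
Let $n_i$ be the weight of $q_i$, and put $t=m_1+m_2+m_3$. Then
\[m_4+m_5=n_1+n_2+n_3=2-t,\qquad 4/3\le t<3/2,\]
where the two bounds come from \eqref{half} and \eqref{two}.

(d) {\it No point of $O'$ is tight.} Indeed
$n_1\ge2-t-(m_2+m_3)/2>0$, and likewise $n_2,n_3>0$.

(e) {\it No line $L$ missing $O'$ is tight.} By (c), such a tight line is
$04$, $05$ or $45$. Its points outside $O$ lie on the sides, so
$1=m(L)\le(2-t)+(3-2t)$. Hence $t=4/3$ and $n_i=m_i/2$. This means that
the six lines $i4,i5$ $(i=1,2,3)$ are tight and carry no weight outside
$O\cup O'$. In particular
\[m_2+m_1/2=m_3+m_2/2=m_1+m_3/2=1-m_4 .\]
So $m_1=m_2=m_3=4/9$, $n_i=2/9$ and $m_4=m_5=3/9$. The rest of the weight
lies on the sides, at most $1/9$ on each. Then $\sum
m_p^2\le(48+12+18+3)/81=1$.

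(f) {\it There is no third tight hyperoval $O''$.} The sets $O'\setminus
O$ and $O''\setminus O$ would each have weight more than $1/2$, while
$m(\calP\setminus O)\le1$. So they share a point, say $q_1$. The triple
$O''\cap O$ avoids 0 and has one point on each of $01,24,35$. It is not
$\{1,2,3\}$, as $O''\ne O'$. It is not $\{1,4,5\}$, as then $O'\cap
O''=\{1,q_1\}$. If it is $\{1,3,4\}$, then $O'\cap O''=\{1,3,q_1\}$, and
$n_1\le1-m_2-m_4$ gives
\[1\ge m(\calP\setminus O)\ge(m_4+m_5)+(m_2+m_5)-n_1
\ge2(m_2+m_4+m_5)-1 .\]
Hence $m_1+m_3\ge1$, against \eqref{two}. The case $\{1,2,5\}$ is the
same, with the line $35$ in place of $24$.

(g) {\it A tight line through $0$ has no other tight point.} By (e) we may
assume that the line is $01$. Its points are $0,1,q_1$, $s=23\cap45$ and
$w=25\cap34$. The lines $14$ and $15$ give
$2m_1+(2-t)+(2-t-n_1)\le2$. Together with \eqref{half} and \eqref{two}
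this yields
\[1+\tfrac34m_1\le t<2-m_1,\qquad\text{so}\quad m_1<\tfrac47 .\]
The line $23$ gives $m_s\le1-t+m_1\le m_1/4$. The lines $25$ and $34$ give
$2m_w\le m_1-(2-t-n_1)<n_1$, so $m_w<m_1/4$. If $s$ or $w$ were tight,
the line $01$ would have weight at most $m_1+m_1/2+m_1/4<1$.

By (a)--(g), the component containing the tight hyperovals is the chain
$r_{O'},r_O,E_0$, possibly followed by one curve $C_L$. This is a Dynkin
diagram $C_3$ or $F_4$, and the proof is complete.
\end{proof}

\section{Automorphisms of $X$}\label{auto}

Let $\Gamma$ be the group of isometries of $S$ which preserve the ample
cone. By \ref{known}(c) it permutes the $(-2)$-curves, and it contains
every isometry fixing an ample class. Since the 42 curves generate $S$,
the group $\hat G$ acts on $S$. It fixes $h$, so $\hat G\subset\Gamma$.

\subsection{Lemma}\label{index} {\it The stabilizer of $h$ in $\Gamma$ is
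$\hat G$. The group $\Aut(X)$ embeds in $\Gamma$ with index $2$, and
$\Aut(X)\cap\hat G=G$.}

\begin{proof}
A curve of degree 1 with respect to $h=l+l'$ is contracted by one of the
projections, so it is among the 42 curves. This proves the first
statement.

Let $g$ be an automorphism fixing $h$. Up to the switch, $g$ permutes the
$E_p$ and fixes $l$. It then covers a projective transformation preserving
$\calP$, which lies in $\PGL(3,\bbF_4)$. As $\pi$ is purely inseparable,
this transformation determines $g$. So $g\in G$. In particular $\Aut(X)$
acts faithfully on $S$.

For $\gamma\in\Gamma$ the classes $\gamma(E_p),\gamma(C_L)$ are those of a
configuration as in (v). By Proposition \ref{unique}, some automorphism
carries it back to the original one. Hence $\Gamma=\Aut(X)\hat G$, and the
index is $[\hat G:G]=2$.
\end{proof}

\subsection{Lemma}\label{refl} {\it The reflection
$s_O(v)=v+2(v\cdot r_O)r_O$ belongs to $\Gamma$, but not to $\Aut(X)$.}

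\begin{proof}
It preserves $S$, because $r_O\in S^*$ and $2r_O\in S$. It fixes the class
$c=h+4r_O$, which is positive on the 42 curves. Comparing $d$ and the
$m_p$, we see that $c$ is the sum of the 30 curves orthogonal to $r_O$. So
$c$ is nef and $c^2>0$. If $c$ were not ample, some $(-2)$-curve would be
disjoint from these 30 curves. It would have $m_p=0$ off $O$ and $m_p=d/2$
on $O$, and its square would be $-d^2/4\ne-2$. So $c$ is ample and
$s_O\in\Gamma$.

Suppose that an automorphism $g$ induces $s_O$. Take $p\in O$ and a line
$L\ni p$. Then $g$ preserves $C_L$ and the three curves $E_q$ with $q\in
L\setminus O$. So it fixes three points of $C_L\cong\bbP^1$, hence all of
them. The point $C_L\cap E_p$ therefore lies on $g(E_p)$. But $g(E_p)$ has
class $E_p+2r_O$, so it is a curve different from $E_p$ with $g(E_p)\cdot
E_p=0$. This is a contradiction.
\end{proof}

Let $N\subset\Gamma$ be the group generated by the 168 reflections $s_O$.
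It is normalized by $\hat G$.

\subsection{Proposition}\label{gamma} {\it We have
$\Gamma=N\rtimes\hat G$, and $N$ is infinite.}

\begin{proof}
We first show that $|r\cdot h|\ge4$ for all $r\in S^*$ with $r^2=-1$. The
coordinates of $r$ are integers, and by \eqref{coord} they satisfy $\sum
m_p^2=d^2+2$ and $m(L)\equiv d\pmod2$. If $d=0$, exactly two weights are
odd, and some line contains just one of them. If $d=\pm1$, exactly three
are odd, and some line contains none. Both contradict the congruence. So
$|r\cdot l|\ge2$, and by symmetry $|r\cdot l'|\ge2$. These two products
have the same sign, since otherwise $|m(\calP)|\ge5|d|+4$, whereas
$m(\calP)^2\le21(d^2+2)$ by the Cauchy--Schwarz inequality. The claim
follows.

Given $\gamma\in\Gamma$, choose $n\in N$ so that $v=n\gamma(h)$ minimizes
the positive integer $v\cdot h$. Since $s_O(v)\cdot h=v\cdot h+8\,v\cdot
r_O$, we have $v\cdot r_O\ge0$. The claim, applied to $(n\gamma)^{-1}r_O$,
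improves this to $v\cdot r_O\ge4=h\cdot r_O$. Also $v$ is ample, so it has
degree at least 1 on the 42 curves. Thus $u=v-h$ lies in $\calD$. Now
\[0=v^2-h^2=u^2+2u\cdot h,\]
and $u^2\ge0$ by Proposition \ref{key}. As $h$ is positive on
$\calD\setminus\{0\}$, we get $u=0$. So $n\gamma\in\hat G$.

The lattice $S_0$ spanned by $l$ and the $E_p$ contains all $2r_O$, so $N$
acts trivially on $S/S_0$. The curves $C_L=\frac12(l-\sum_{p\in L}E_p)$
have distinct non-zero images in $S/S_0$. Hence an element of $N\cap\hat
G$ fixes each $C_L$, and is the identity.

Finally, take hyperovals $O,O'$ with exactly two common points, such as
those given by $s\mapsto s^2$ and $s\mapsto s^2+1$ in Step 1 of
\ref{key}. Then $s_{O'}s_O$ fixes $f=r_O+r_{O'}\ne0$ and sends $r_O$ to
$r_O-2f$. So it has infinite order.
\end{proof}

\subsection{The automorphism group}\label{group}
By Lemma \ref{index}, $\Aut(X)$ is the kernel of a character
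$\Gamma\to\{\pm1\}$ whose kernel on $\hat G$ is $G$. By Lemma \ref{refl}
this character is the determinant on $N$. This proves \eqref{aut}.

The involution $\iota$ preserves $O_0$. So for each $O$ we can choose a
conjugate $\iota_O$ of $\iota$ which preserves $O$, and hence commutes
with $s_O$. By \eqref{aut} the 168 involutions
\[\sigma_O=s_O\iota_O\]
are automorphisms of $X$. The group generated by them and $G$ contains all
$s_O\iota$, hence all $s_Os_{O'}=(s_O\iota)(s_{O'}\iota)^{-1}$. By
\eqref{aut} it is the whole of $\Aut(X)$.

The next result serves only to justify the second correction in
\ref{corr}.

\subsection{Proposition}\label{noquot} {\it No group $Q$ containing
$\PGL(3,\bbF_4)$ with index $2$ is a quotient of $\Aut(X)$.}

\begin{proof}
Let $\phi:\Aut(X)\to Q$ be surjective. The normal closure $K$ of $M_{21}$
in $\Aut(X)$ is normal in $\Gamma=\Aut(X)\hat G$. Every hyperoval is
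$M_{21}$-equivalent to one of the three hyperovals
$\diag(1,1,\omega^i)O_0$, any two of which share three points. So the
image of $N$ in $\Gamma/K$ is a quotient of the affine Weyl group of type
$\tilde A_2$, and $\Gamma/K$ is solvable. Since $Q$ is not solvable,
$\phi$ is non-trivial, hence injective, on $M_{21}$.

Fix $O$. For each triple $T\subset O$ there is a conjugate $\delta_T\in
M_{21}$ of $\diag(1,\omega,\omega^2)$ which preserves $O$, and whose fixed
points and lines are the vertices and sides of $T$. An element of $\hat G$
commuting with all $\delta_T$ preserves each of these triangles. It
therefore fixes each point of $O$. It is then the identity, because only
$1$ and $\iota$ fix the standard frame, and $\iota$ moves a point of
$O_0$.

The group $G\cap\ker\phi$ centralizes $M_{21}$, so it is trivial. As
$|G|=|Q|$, we have $\phi(\sigma_O)=\phi(g)$ for some $g\in G$. Since $s_O$
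commutes with $\delta_T$, the elements
$\iota_O\delta_T\iota_O=\sigma_O\delta_T\sigma_O$ and $g\delta_Tg^{-1}$ of
$G$ have the same image under $\phi$, and so are equal. Thus
$g^{-1}\iota_O$ commutes with all $\delta_T$. Hence $\iota_O=g\in G$,
which is false.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{} By \ref{mukai}, \ref{double}, \ref{five} and \ref{quartic},
the surface $X_0$ satisfies (i) and (iv)--(viii). We check that each of
the eight conditions forces $X\cong X_0$.

For (vi), (vii) and (viii) this holds because birational K3 surfaces are
isomorphic. For (v) it is Proposition \ref{unique}.

(i) $\Rightarrow$ (v). By \ref{known}(c), a suitable isometry
$\Pic(X_0)\to\Pic(X)$ carries the 42 curves to $(-2)$-curves with the same
intersection numbers.

(ii) or (iv) $\Rightarrow$ (i). By \ref{known}(d), $\Pic(X)$ contains
$U\perp D_{20}$ with finite index, or $U\perp D_4^5$ with index 16. Apply
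Lemma \ref{lattice}.

(iii) $\Rightarrow$ (ii). This was shown in \ref{weier}.

In particular the K3 surface constructed in \ref{weier} is isomorphic to
$X_0$, so $X_0$ satisfies (ii) and (iii) as well. The statements on
$\Aut(X)$ were proved in \ref{gamma} and \ref{group}. \qed

\subsection{Remark}
Proposition \ref{gamma} and \ref{known}(c) show that the reflections
generate a subgroup of finite index in the orthogonal group of $U\perp
D_{20}$. So we have also reproved this result of Borcherds \cite{Bo}.

\subsection{Remark}
The stabilizer of $r_O$ in $\hat G$ has order 1440. Multiplying its
elements outside $G$ by $s_O$, we embed it in $\Aut(X)$. This agrees with
the classification of Ohashi and Sch\"utt \cite[Theorem 1.2]{OS}, where a
group of order 1440, namely $\Aut(\mathfrak S_6)$, appears next to
$M_{21}.2$ as a maximal finite symplectic group of $X$.

\end{document}
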